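# Short proofs for controlling Lipschitz functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kupavskii, Pach and Tardos found a necessary density condition, and a slightly stronger sufficient one, for a sequence in $\mathbb R^m$ to control all Lipschitz maps $\mathbb R^m\to\mathbb R^d$, where $m\le d$. We prove sufficiency by one application of the contraction principle, and necessity by a union bound and a greedy choice. A separate elementary argument proves their conjectured characterization for all $m<d$.

## 1. Introduction

Throughout, $m$ and $d$ are positive integers and $|\cdot|$ is the maximum norm. A sequence $(x_i)_{i\in I}$ in $\mathbb R^m$ is **$d$-controlling** if there are points $y_i\in\mathbb R^d$ such that every Lipschitz map $f:\mathbb R^m\to\mathbb R^d$ satisfies $|f(x_i)-y_i|<1$ for some $i$.

Terms of the sequence are counted with multiplicity. For a positive integer $n$, let $N(n)=\#\{i:|x_i|\le n\}$, which may be infinite. We consider a global and a local density condition.

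- **(G)** $\sup_{n\ge1}N(n)/n^d=\infty$.
- **(L)** For every $\alpha>0$, we have $\#\{i:|x_i-x|<\alpha\}\ge |x|^{d-m}$ whenever $|x|$ is sufficiently large.

### Previous results

Makai and Pach [2] introduced the problem. For $m\le d$, they showed that a set with $O(|x|^{d-m}+1)$ points in the unit ball around each $x$ is not $d$-controlling. The best results I know of are Theorems 4, 1 and 2 of [1], collected here in that order. I know of no proofs other than the original ones.

**Theorem A** (Kupavskii–Pach–Tardos).

- **(a)** *If $m\le d$ and (L) holds, then the sequence is $d$-controlling.*
- **(b)** *For all $m$ and $d$, every $d$-controlling sequence satisfies (G).*
- **(c)** *If $m=1$ and (G) holds, then the sequence is $d$-controlling.*

Conjecture 3 of [1] states that (G) is necessary and sufficient whenever $m\le d$. It was left open there for every $m>1$.

### What is new

We give new, simpler proofs of (a) and (b), at full strength.

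The proof of (a) in [1] treats one variable as time and ties the other $m-1$ variables linearly to the value of $f$. It needs a boundary-crossing lemma derived from Brouwer's theorem, a covering argument on two kinds of facets of a cube, and a second construction for maps with no suitable crossing. We tie all $m$ variables to the value of $f$, using a map of small slope. This produces a contraction, and all three steps disappear (Section 2).

The proof of (b) in [1] tracks the volume of reachable sets through the Brunn–Minkowski inequality and ends with a compactness argument. We need neither. We construct a piecewise linear function directly, one vertex at a time (Section 3).

For completeness, Section 4 gives a condensed form of the original proof of (c). Section 5 is independent of these three proofs and establishes the following new result.

**Theorem B.** *If $m<d$, a sequence in $\mathbb R^m$ is $d$-controlling if and only if it satisfies (G). If $m=d$, it is $d$-controlling provided that*
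$$\sup_{n\ge2}\frac{N(n)}{n^d(\log n)^{d+1}}=\infty .$$

The conjecture for $m=d\ge2$ is not settled here.

### A routine reduction

For a positive integer $j$, let $\mathcal F_j$ be the class of $j$-Lipschitz maps $f:\mathbb R^m\to\mathbb R^d$ with $|f(0)|\le j$. A set of terms *controls* $\mathcal F_j$ if values $y_i$ can be assigned to them so that each $f\in\mathcal F_j$ has $|f(x_i)-y_i|<1$ for one of these terms.

As in [1], to prove any of the sufficiency statements, **it is enough to control each $\mathcal F_j$ by finitely many terms**. Indeed, each density hypothesis survives the deletion of finitely many terms. We can therefore treat $j=1,2,\dots$ in turn, using fresh terms each time. Every Lipschitz map belongs to some $\mathcal F_j$, and unused terms may receive arbitrary values.

## 2. Sufficiency: proof of Theorem A(a)

Condition (L) implies that, for any fixed $\varepsilon,M>0$,
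$$\#\{i:|x_i-x|<\varepsilon\}\ge M|x|^{d-m}\qquad\text{whenever $|x|$ is sufficiently large.}\tag{1}$$
To see this, take an integer $K\ge 2^{d-m}M$. The open cube of radius $\varepsilon$ about $x$ contains $K$ disjoint open cubes of radius $\varepsilon/K$. For large $|x|$, each of them contains at least $(|x|/2)^{d-m}$ terms.

**The construction.** Fix $j$, and let $n\ge4j$ be a large integer. Put $Q=[-n,n]^d$ and define $T:Q\to\mathbb R^m$ by
$$T(u_1,\dots,u_d)=\frac1{4j}\,(u_1+2n,\dots,u_m+2n).$$
This map is $\frac1{4j}$-Lipschitz, and $\frac n{4j}\le|T(u)|\le\frac{3n}{4j}$ on $Q$.

For each lattice point $z\in Q\cap\mathbb Z^d$, let $B_z$ be the open cube of radius $\frac1{8j}$ about $T(z)$. Any two of these cubes are equal or disjoint, and each arises from exactly $(2n+1)^{d-m}$ lattice points. By (1) with $M=(12j)^{d-m}$, each contains at least $(3n)^{d-m}$ terms once $n$ is large. So we can choose distinct indices $i(z)$ with $x_{i(z)}\in B_z$. Set
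$$y_{i(z)}=z.$$

**The verification.** Let $f\in\mathcal F_j$. The map $f\circ T$ is $\frac14$-Lipschitz. It sends $Q$ into itself, because $|f(T(u))|\le j+3n/4\le n$. By Banach's contraction principle, $f(T(u))=u$ for some $u\in Q$. Choose $z\in Q\cap\mathbb Z^d$ with $|z-u|\le\frac12$. Then
$$|f(x_{i(z)})-z|\le|f(x_{i(z)})-f(T(z))|+|f(T(z))-f(T(u))|+|u-z|\le\tfrac18+\tfrac18+\tfrac12<1 .$$
Thus finitely many terms control $\mathcal F_j$. ∎

## 3. Necessity: proof of Theorem A(b)

Suppose that $N(n)\le Kn^d$ for all $n\ge1$, and let the values $y_i$ be arbitrary. As in [1], we look for a radial function that avoids them. Put $t_i=1+|x_i|$. It suffices to find a Lipschitz map $g:[1,\infty)\to\mathbb R^d$ with $|g(t_i)-y_i|\ge1$ for all $i$, and then take $f(x)=g(1+|x|)$.

Choose $R>0$ with $K(8/R)^d<\frac14$, and give $V=[0,R]^d$ the uniform probability measure. For an integer $k\ge0$ and $u,v\in V$, define
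$$g_{k,u,v}(t)=(2^{k+1}-t)\,u+2(t-2^k)\,v\qquad(2^k\le t\le2^{k+1}).$$
This map runs from $2^ku$ to $2^{k+1}v$ and is $2R$-Lipschitz. Call the pair $(u,v)$ *$k$-bad* if $|g_{k,u,v}(t_i)-y_i|<1$ for some $i$ with $t_i\in[2^k,2^{k+1}]$.

There are at most $K2^{(k+1)d}$ such indices $i$. For each of them, one of the coefficients of $u,v$ in $g_{k,u,v}(t_i)$ is at least $2^{k-1}$. When the other variable is fixed, the inequality confines the variable with this coefficient to a cube of side at most $2^{2-k}$. For independent uniform $u,v$, the union bound gives
$$\Pr\big[(u,v)\text{ is $k$-bad}\big]\le K2^{(k+1)d}\left(\frac{2^{2-k}}R\right)^d=K(8/R)^d<\frac14 .$$
Call $u$ *$k$-safe* if $\Pr_v[(u,v)\text{ is $k$-bad}]<\frac12$. By Markov's inequality, the points that are not $k$-safe have measure less than $\frac12$.

Choose a $0$-safe point $v_0$. Given a $k$-safe point $v_k$, choose a $(k+1)$-safe point $v_{k+1}$ such that $(v_k,v_{k+1})$ is not $k$-bad. This is possible because each of the two requirements excludes less than half of $V$. The pieces $g_{k,v_k,v_{k+1}}$ agree at their common endpoints, so together they form the required $2R$-Lipschitz map $g$. ∎

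## 4. One variable: proof of Theorem A(c)

The tilt and the lexicographic order used here are from [1].

Fix $j$. By (G), there is an $n$ with $N(n)\ge k:=(6jn+1)^d$. Relabel $k$ terms in $[-n,n]$ as $x_1\le\dots\le x_k$. List the lattice points of $[-3jn,3jn]^d$ in increasing lexicographic order as $z_1,\dots,z_k$. Set $y_i=z_i-jx_i\mathbf 1$, where $\mathbf 1=(1,\dots,1)$.

Let $f\in\mathcal F_j$. Every coordinate of $g(t)=f(t)+jt\mathbf 1$ is nondecreasing, and $|g|\le3jn$ on $[-n,n]$. Taking integer parts coordinatewise, the equation $\lfloor g(x_i)\rfloor=z_{\sigma(i)}$ therefore defines a nondecreasing self-map $\sigma$ of $\{1,\dots,k\}$. The largest $i$ with $\sigma(i)\ge i$ is a fixed point of $\sigma$. For this $i$, we have $|f(x_i)-y_i|=|g(x_i)-z_i|<1$. ∎

## 5. The conjecture for $m<d$: proof of Theorem B

We group nearby terms into a tree and then distribute overlapping pieces of the target cube down the tree. Two losses arise: terms left over in the grouping, and overlaps between the pieces. The two sums in the next lemma measure these losses. When $m<d$, both can be made convergent.

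**Lemma.** *Let $j,n,h\ge1$ and $p,q\ge2$ be integers, and put $b=q^d$. If*
$$N(n)\ge b^h\sum_{k=0}^{h-1}\Big(\frac{p^m}{b}\Big)^k
\qquad\text{and}\qquad
q^h\ge4jn+2jnq\sum_{k=0}^{h-1}\Big(\frac qp\Big)^k,\tag{2}$$
*then finitely many terms control $\mathcal F_j$.*

*Proof.* By discarding terms if necessary, we may assume that $N(n)$ is finite and (2) still holds. For $0\le k\le h$, partition $[-n,n]^m$ into $p^{mk}$ cubes of side $2np^{-k}$, called *$k$-cells*. Assign boundary points so that these partitions are nested.

**Grouping the terms.** An *$h$-cluster* is a single term in $[-n,n]^m$. For $k=h-1,\dots,0$, arrange the $(k+1)$-clusters in each $k$-cell into as many disjoint groups of $b$ as possible. The union of a group is a *$k$-cluster*, and the $b$ members of the group are its *children*.

Let $c_k$ be the number of $k$-clusters. Fewer than $b$ clusters are left over in each cell, so $c_k>c_{k+1}/b-p^{mk}$. Dividing by $b^k$ and summing gives
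$$c_0>\frac{N(n)}{b^h}-\sum_{k=0}^{h-1}\Big(\frac{p^m}b\Big)^k\ge0 .$$
Hence there is a $0$-cluster. Fix one and call it the root.

**Assigning the values.** Define
$$s_0=4jn,\qquad s_{k+1}=s_k/q+2jnp^{-k}.$$
Then $q^hs_h=4jn+2jnq\sum_{k<h}(q/p)^k$, so $s_h\le1$ by (2).

We give each $k$-cluster $S$ in the tree a closed cube $U_S\subset\mathbb R^d$ of side $s_k$. The root receives $[-2jn,2jn]^d$. Given $U_S$ with $k<h$, cut it into $b$ subcubes of the form $a+[0,s_k/q]^d$. Enlarge each subcube to $a+[0,s_{k+1}]^d$, and give the $b$ enlarged cubes to the $b$ children of $S$, one each. Finally, for each leaf $x_i$ of the tree, let $y_i$ be the centre of its cube.

**The verification.** Let $f\in\mathcal F_j$. The root $S$ satisfies $f(S)\subset U_S$. We show that whenever a $k$-cluster $S$ with $k<h$ has this property, so does one of its children.

Let $w$ be the coordinatewise minimum of the finite set $f(S)$. Then $w\in U_S$, so $w$ lies in one of the subcubes $a+[0,s_k/q]^d$. Since $S$ lies in a $k$-cell and $f$ is $j$-Lipschitz,
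$$f(S)\subset w+[0,2jnp^{-k}]^d\subset a+[0,s_{k+1}]^d .$$
The child $S'\subset S$ that received the last cube thus satisfies $f(S')\subset U_{S'}$.

Descending the tree, we reach a leaf $x_i$ with $|f(x_i)-y_i|\le s_h/2<1$. ∎

*Proof of Theorem B.* Necessity is Theorem A(b). For sufficiency, fix $j$.

Suppose first that $m<d$. Take $q=2^{m+1}$ and $p=2q$. Then $p^m=q^{m+1}/2\le b/2$, so both sums in (2) are less than $2$. By (G), choose $n$ with
$$N(n)\ge2(8jq^2)^d\,n^d,$$
and choose $h$ with $8jnq\le q^h<8jnq^2$. Then $N(n)\ge2b^h$ and $q^h\ge4jn+4jnq$, so the lemma applies.

Suppose now that $m=d$. Take $p=q=2$. Both sums equal $h$, and (2) becomes
$$N(n)\ge h2^{dh},\qquad 2^h\ge4jn(h+1).$$
For $n\ge2$, let $h$ be the least positive integer satisfying the second inequality. Minimality gives $2^h<8jnh$. Hence $h=O_j(\log n)$ and $h2^{dh}=O_{j,d}\big(n^d(\log n)^{d+1}\big)$. By hypothesis, the first inequality therefore holds for some $n$, and the lemma applies again. ∎

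## References

[1] A. Kupavskii, J. Pach and G. Tardos, *Controlling Lipschitz functions*, Mathematika **64** (2018), 898–910. arXiv:1704.03062. Theorem numbers refer to the arXiv version.

[2] E. Makai Jr. and J. Pach, *Controlling function classes and covering Euclidean space*, Studia Sci. Math. Hungar. **18** (1983), 435–459. The result is quoted as reported in [1].
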